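\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{calabi}{Theorem (Calabi \cite{C})}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\heading}[1]{\section*{#1}}
\newcommand{\subheading}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Morse numbers of harmonic forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed Morse $1$-form without zeros of extreme index is cohomologous to a Morse form which has as many zeros of each index and is harmonic for some metric. This was proved by Farber, Katz and Levine for classes of rank one, and by Honda in general. We give a short proof, valid for all classes. In dimension at least three the form is modified once, by lowering all its zeros of index one by the same amount. The paths required by Calabi's criterion are then given by a formula.
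\end{abstract}

\maketitle

\heading{Statement of results}

\subheading{1. Introduction.}
By the maximum principle, a harmonic Morse $1$-form on an $n$-manifold has no zeros of index $0$ or $n$. Calabi \cite{C} asked whether harmonicity restricts the zeros in any other way. He also characterized the Morse forms which are \emph{intrinsically harmonic}, that is, harmonic for some Riemannian metric: through every point other than a zero there must pass a loop along which the form is positive.

Farber, Katz and Levine \cite[Theorem 1]{FKL} showed that there is no further restriction on the Morse numbers when the cohomology class is a real multiple of an integral class. Honda \cite{H} removed this hypothesis. The shortest earlier proof known to us is the one in \cite{FKL}. It passes to a circle-valued function, shows that the space of leaves is an oriented graph, and translates Calabi's condition into a property of this graph. It then argues by induction on the number of components of a regular fibre. At each step the manifold is cut open and the function is made self-indexing by the Morse--Smale theory.

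The proof given here needs no foliation, graph, cutting or induction, and no theorem on self-indexing functions. The idea is to make an arbitrary path positive by sliding its points down the lines of a gradient flow. For a path in general position, only the zeros of index one can stop the sliding. Since $M$ is compact, the amount of sliding needed is bounded in advance. So we lower those zeros by that amount, and slide. Apart from Calabi's criterion, on which \cite{FKL} also rests, this uses only the Morse lemma and general position and tubular neighbourhoods for arcs. Surfaces are treated separately in a few lines.

The ingredients have a history. Lowering a critical point, and pushing a path along a gradient flow, are classical devices \cite{M}. Our Lemma 2 is a simple case of the rearrangement lemma \cite[Theorem 4.1]{M}, whose version for closed $1$-forms is in \cite[9.5.1]{F} and \cite{Mo}; we prove the case we need. Modifying a Morse form within its class in order to connect its leaves goes back to Arnoux and Levitt \cite{AL} and to Levitt's weakly complete forms \cite{L}. The contribution of this note is the argument of Section 6, which shows that one uniform lowering suffices.

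\subheading{2. The main results.}
Throughout, $M$ is a closed smooth $n$-manifold, not necessarily orientable. We may and do assume that it is connected. A \emph{Morse form} is a closed $1$-form with non-degenerate zeros.

\begin{theorem}[\cite{FKL}, \cite{H}]
Let $\omega$ be a Morse form on $M$ with no zeros of index $0$ or $n$. Then the cohomology class of $\omega$ contains an intrinsically harmonic Morse form $\tilde\omega$ having, for every $k$, the same number of zeros of index $k$ as $\omega$.
\end{theorem}

Thus an inequality for the Morse numbers of harmonic forms in a given class holds for all Morse forms in that class without local extrema. Note that $\omega$ is not exact, since a primitive would have a maximum. For $n\ge3$ we prove a more precise statement.

\begin{theorem}
Let $\omega$ be as in Theorem 1, and let $n\ge3$. There is a smooth function $h$, locally constant near the zeros of $\omega$, such that $\tilde\omega=\omega+dh$ has the same zeros as $\omega$ and is intrinsically harmonic.
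\end{theorem}

Theorem 2 is proved in Sections 4--6, and Theorem 1 in Section 7.

\heading{Calabi's theorem}

\subheading{3.}
A smooth path $\gamma$ is \emph{$\omega$-positive} if $\omega(\dot\gamma)>0$ everywhere. The vectors on which $\omega$ is positive form a convex cone at each point, so the corners of a piecewise smooth $\omega$-positive path can be rounded off. We do this without further comment. We use the following half of Calabi's criterion (see also \cite[Section 3]{FKL}, and Section 8 below concerning orientability).

\begin{calabi}
Let $\omega$ be a Morse form on $M$ with no zeros of index $0$ or $n$. If every point at which $\omega\ne0$ lies on a closed $\omega$-positive path, then $\omega$ is intrinsically harmonic.
\end{calabi}

\heading{Gradient-like vector fields}

\subheading{4.}
From here through Section 6, $\omega$ is as in Theorem 2. Near a zero of index $k$ there are \emph{Morse coordinates} $(u,v)\in\R^{n-k}\times\R^k$, in which $\omega=d(|u|^2-|v|^2)$. A vector field $X$ is \emph{gradient-like} if $\omega(X)>0$ off the zeros and $X=(u,-v)$ in some Morse coordinates near each zero. Such fields are built, and extended, by partitions of unity. Let $\varphi_t$ be the flow of $X$, and let
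\[
I(z,t)=\int_0^t\omega(X)(\varphi_\tau z)\,d\tau
\]
be the integral of $\omega$ along the orbit from $z$ to $\varphi_tz$.

For a zero $p$ of index $k$, let $W^\pm(p)$ be the set of points $z$ such that $\varphi_tz\to p$ as $t\to\pm\infty$. The set $W^+(p)$ is a countable union of $k$-discs, the images under the flow of the local disc $u=0$. Likewise $W^-(p)$ is a countable union of $(n-k)$-discs. Call a point \emph{free} if it lies in none of the sets $W^\pm(p)$. The set of free points is invariant under the flow. It is dense, because $0<k<n$.

\begin{lemma}
As $t\to\pm\infty$, either $I(z,t)\to\pm\infty$ or $\varphi_tz$ converges to a zero. In particular, if $z$ is free then $I(z,\cdot)$ takes all real values.
\end{lemma}

\begin{proof}
The function $\omega(X)(\varphi_tz)$ is non-negative and has bounded derivative. If its integral over a half-line is finite, it tends to $0$ along that half-line. Then $\varphi_tz$ approaches the finite set of zeros, and so converges to one of them.
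\end{proof}

\heading{Lowering the zeros of index one}

\subheading{5.}
A zero of index one has only two descending directions, so it can be lowered inside a thin neighbourhood of an arc.

\begin{lemma}
For every $T>0$ there are a gradient-like field $X$ and a smooth function $h$ such that
\begin{enumerate}
\item $h=-T$ near the zeros of index $1$, and $h=0$ near the other zeros;
\item $(\omega+dh)(X)>0$ off the zeros of $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a zero of index $1$. Prolong a short segment of its $v$-axis at both ends to a path $\alpha_p$ such that each half, traversed towards $p$, is $\omega$-positive except at $p$ and has integral greater than $T+1$. To do so, step down from each end of the segment to a nearby free point of any gradient-like field, and follow its orbit backwards (Lemma 1). Since $n\ge3$, a small perturbation away from the zeros makes the paths $\alpha_p$ disjoint embedded arcs.

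Extend the Morse coordinates near $p$ to coordinates on a tube
\[
N_p=\{|u|\le\varepsilon,\ |v|\le1\},\qquad \alpha_p=\{u=0\}.
\]
On $N_p$ write $\omega=df$ with $f(p)=0$, and put $X=(u,-v)$. Then $\omega(X)>0$ at all points other than $p$ which are close to $p$ or lie on $\alpha_p$. Hence, for small $\varepsilon$, we have $\omega(X)>0$ on $N_p-\{p\}$, we have $f<-T-1$ on the ends $v=\pm1$, and the tubes are disjoint. Extend $X$ to a gradient-like field on $M$.

Choose a smooth non-increasing function $\rho:[0,\varepsilon]\to[0,1]$, equal to $1$ near $0$ and to $0$ near $\varepsilon$. Choose a smooth function $b:\R\to[0,T]$ with $0\le b'<1$, equal to $0$ on $(-\infty,-T-1]$ and to $T$ near $0$. Put
\[
h=-\rho(|u|)\,b(f)\quad\text{on each }N_p,\qquad h=0\quad\text{elsewhere}.
\]
This function vanishes near $\partial N_p$, so it is smooth, and it satisfies (1). Outside the tubes (2) is clear. On $N_p-\{p\}$,
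\[
(\omega+dh)(X)=\bigl(1-\rho(|u|)\,b'(f)\bigr)\,\omega(X)-|u|\,\rho'(|u|)\,b(f)>0. \qedhere
\]
\end{proof}

\heading{Proof of Theorem 2}

\subheading{6.}
There is a constant $L$ such that any two points of $M$ are joined by a smooth path $\gamma:[0,1]\to M$ with
\begin{equation}\label{eq:path}
\int_\gamma\omega>0,\qquad\int_0^1|\omega(\dot\gamma)|\,ds<L.
\end{equation}
Indeed, take a metric in which $|\omega|\le1$, and let $D$ be the diameter of $M$. As $\omega$ is not exact, there is a loop $\lambda$ with $\int_\lambda\omega>2D$. Go from the first point to the base point of $\lambda$ by a shortest path, then around $\lambda$, then by a shortest path to the second point. Any $L>2D+\operatorname{length}\lambda$ will do.

Apply Lemma 2 with $T=2L$ and put $\tilde\omega=\omega+dh$. This form has the same zeros as $\omega$ and equals $\omega$ near them. We verify Calabi's condition for it.

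\smallskip
\emph{The height function.} On $M\times\R$ put
\[
F(z,t)=I(z,t)+h(\varphi_tz),\qquad \Phi(z,t)=\varphi_tz,\qquad \pi(z,t)=z.
\]
Since $\omega$ is closed, Cartan's formula gives $\Phi^*\omega=\pi^*\omega+dI$. Therefore
\begin{equation}\label{eq:stokes}
\Phi^*\tilde\omega=\pi^*\omega+dF.
\end{equation}
Let
\[
B=\bigcup_{\ind p=1}W^+(p)\ \cup\bigcup_{\ind p\ge2}W^-(p).
\]
This set contains all the zeros and no free point. Since $n\ge3$, it is a countable union of discs of codimension at least $2$. We claim:

\begin{quote}
$(*)$ \ If $z\notin B$, then $F(z,\cdot)$ has positive derivative and takes every value in $[-2L,0]$.
\end{quote}

The derivative is $\tilde\omega(X)(\varphi_tz)$, which is positive. Now use Lemma 1 and the boundedness of $h$. As $t\to+\infty$, either $F\to+\infty$, or $\varphi_tz$ tends to a zero of index other than $1$. At such a zero $h=0$, so $\lim F>0$. As $t\to-\infty$, either $F\to-\infty$, or $\varphi_tz$ tends to a zero of index $1$. At such a zero $h=-2L$, so $\lim F<-2L$. This proves $(*)$.

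\smallskip
\emph{Sliding a path.} Let $x_0,x_1$ be free points. We join $x_0$ to $x_1$ by an $\tilde\omega$-positive path. By Lemma 1, the quantity $F(\varphi_{-t}x_i,t)=h(x_i)-I(x_i,-t)$ takes all real values. So we can write
\[
x_i=\varphi_{t_i}z_i\quad\text{with}\quad F(z_i,t_i)=-L\qquad(i=0,1).
\]
Join $z_0$ to $z_1$ by a path $\gamma$ satisfying \eqref{eq:path}. Its endpoints are free, so by transversality a $C^1$-small perturbation fixing them moves $\gamma$ off $B$ and preserves \eqref{eq:path}. Put $a=\int_\gamma\omega>0$ and
\[
c(s)=as-\int_0^s\omega(\dot\gamma)=s\int_s^1\omega(\dot\gamma)-(1-s)\int_0^s\omega(\dot\gamma).
\]
Then $c(0)=c(1)=0$, and $|c|<L$ by \eqref{eq:path}. By $(*)$ and the implicit function theorem, the equation
\[
F\bigl(\gamma(s),t(s)\bigr)=c(s)-L
\]
has a unique solution $t(s)$, which is smooth in $s\in[0,1]$. By uniqueness, $t(0)=t_0$ and $t(1)=t_1$. So the path $\sigma(s)=\varphi_{t(s)}\gamma(s)$ runs from $x_0$ to $x_1$, and \eqref{eq:stokes} gives
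\[
\tilde\omega(\dot\sigma)=\omega(\dot\gamma)+c'=a>0.
\]

\smallskip
\emph{Closing up.} Let $x$ be any point at which $\tilde\omega\ne0$. Since free points are dense, there is a short $\tilde\omega$-positive path through $x$ from a free point $x_1$ to a free point $x_0$. Followed by $\sigma$, it forms a closed $\tilde\omega$-positive path through $x$. By Calabi's theorem, $\tilde\omega$ is intrinsically harmonic. \qed

\heading{Proof of Theorem 1}

\subheading{7.}
For $n\ge3$ apply Theorem 2. For $n=1$ the form has no zeros and is harmonic for the metric $\omega\otimes\omega$.

Let $n=2$. By the Poincar\'e--Hopf theorem, every Morse form without local extrema has exactly $-\chi(M)$ zeros, all of index $1$. So it suffices to find one harmonic Morse form in the class $[\omega]\ne0$. Its existence is known \cite[Lemma 5.1]{LMP}; here is a direct argument.

Let $\eta$ be the harmonic representative of $[\omega]$ for some metric. In an isothermal coordinate $\zeta$ we have $\eta=\Re dG$ with $G$ holomorphic, so $\eta$ has finitely many zeros. Surround them by disjoint discs $|\zeta|\le2$ on which $G'$ vanishes only at the centre. On each disc replace $G$ by $\tilde G=G+\varepsilon\rho\zeta$, where $\rho$ is a cut-off function equal to $1$ near the disc $|\zeta|\le1$ and to $0$ near the circle $|\zeta|=2$. For small generic $\varepsilon>0$, the derivative $G'+\varepsilon$ has only simple zeros in $|\zeta|\le1$, and $\tilde G$ is a local diffeomorphism on the annulus $1\le|\zeta|\le2$.

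Give this annulus the conformal structure pulled back by $\tilde G$. It agrees with the old one near both boundary circles, where $\tilde G$ is holomorphic. Let $\tilde\omega$ equal $\Re d\tilde G$ on the discs and $\eta$ elsewhere. This form is cohomologous to $\eta$. In the new conformal structure it is locally the real part of a holomorphic differential with simple zeros. Hence it is a Morse form without local extrema, harmonic for any metric in the new conformal class. \qed

\subheading{8. Final remarks.}
(i) The periods of $\omega$ enter the proof of Theorem 2 only through the existence of the loop $\lambda$. This is why the rank of the class plays no part. Also, $X$ is gradient-like for every form $\omega+r\,dh$ with $0\le r\le1$. So the straight segment from $\omega$ to $\tilde\omega$ consists of Morse forms with the same zeros.

\smallskip
(ii) Calabi's theorem is often stated for oriented manifolds. We recall his argument for $n\ge3$, written with densities, to show that no orientation is needed.

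Near each zero choose coordinates in which $\omega=d\sum a_ix_i^2$ with $\sum a_i=0$. Fix a positive density $\mu$ on $M$ which is Euclidean in these coordinates. The Euclidean gradient of $\sum a_ix_i^2$ is divergence-free, so it corresponds to an exact $(n-1)$-form. Cutting off primitives, we obtain a divergence-free field $Y_0$ on $M$ which equals this gradient on an open neighbourhood $U$ of the zeros.

Each point outside $U$ lies on an embedded $\omega$-positive loop. A thin tube around the loop is the mapping torus of an isometry of a disc. Multiply its suspension field by a radial bump function and by the ratio of the tube's standard density to $\mu$. The result is a divergence-free field $Y_j$, supported away from the zeros, with $\omega(Y_j)\ge0$ everywhere and $\omega(Y_j)>0$ on the loop. Finitely many of the sets $\{\omega(Y_j)>0\}$ cover $M-U$. For large $K$, the field $Y=Y_0+K\sum_{j\ge1}Y_j$ therefore satisfies $\omega(Y)>0$ off the zeros, and it equals $Y_0$ near them.

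Off the zeros, declare $Y$ orthogonal to $\ker\omega$ with $|Y|^2=\omega(Y)$. On $\ker\omega$ take a metric which is Euclidean near the zeros, scaled so that the Riemannian density of $M$ is $\mu$. The resulting metric is Euclidean near the zeros, so it extends across them. In it $\omega$ is dual to the divergence-free field $Y$, and so is harmonic.

\end{document}
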